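# Pushing disks apart by completing the square

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Bezdek and Connelly that an expansion of the centers of finitely many balls in $\mathbb E^n$, if it can be carried out in $\mathbb E^{n+2}$, cannot decrease the volume of their union or increase the volume of their intersection. This includes the Kneser–Poulsen conjecture in the plane. The proof consists of one Gaussian integral, one differentiation and one limit. The radii are arbitrary, and the motion need not be smooth.

## 1. Introduction

Let $\mathbf p=(\mathbf p_1,\dots,\mathbf p_N)$ and $\mathbf q=(\mathbf q_1,\dots,\mathbf q_N)$ be configurations of $N\ge 2$ points in the Euclidean space $\mathbb E^n$. We call $\mathbf q$ an *expansion* of $\mathbf p$ when $|\mathbf p_i-\mathbf p_j|\le|\mathbf q_i-\mathbf q_j|$ for every $i<j$. Write $B(\mathbf c,r)$ for the closed ball with center $\mathbf c$ and radius $r$, and fix radii $r_1,\dots,r_N\ge0$.

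The first conjecture below was posed for equal radii by Poulsen [14] and Kneser [11]. Its companion appears in the book of Klee and Wagon [10].

**Conjecture 1.** *Every expansion $\mathbf q$ of $\mathbf p$ in $\mathbb E^n$ satisfies*
$$\operatorname{Vol}_n\Big[\bigcup_{i=1}^N B(\mathbf p_i,r_i)\Big]\le \operatorname{Vol}_n\Big[\bigcup_{i=1}^N B(\mathbf q_i,r_i)\Big].\tag{1}$$

**Conjecture 2.** *Every expansion $\mathbf q$ of $\mathbf p$ in $\mathbb E^n$ satisfies*
$$\operatorname{Vol}_n\Big[\bigcap_{i=1}^N B(\mathbf p_i,r_i)\Big]\ge \operatorname{Vol}_n\Big[\bigcap_{i=1}^N B(\mathbf q_i,r_i)\Big].\tag{2}$$

In [6] Bollobás obtained (1) for congruent disks whose centers move apart continuously in the plane, and in [7] Csikós obtained it for continuous expansions with any radii in any dimension. In [8] Gromov established (2) for $N\le n+1$. In [5] Bezdek and Connelly showed that both inequalities hold whenever $\mathbf p$ can be expanded to $\mathbf q$ by a piecewise-smooth motion in $\mathbb E^{n+2}$, which settles the cases $n=2$ and $N\le n+3$. They cut the union and the intersection into truncated Voronoi cells, apply Csikós's formula for the derivative of the volume, and differentiate again in the squared radii to return to $\mathbb E^n$. By developing this method, Wu and Peng [17] recently reached $N\le n+4$, and Arman, Bondarenko, Prymak and Radchenko [4] reached $N\le n+5$. Section 2 of [4] contains a condensed version of the argument of [5], still resting on Csikós's formula.

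The work closest to ours is that of Aishwarya and Li [1], [2]. In [2] they compare integrals of a function of a Gaussian mixture along continuous, not necessarily smooth, contractions. They then determine how integrating out two Gaussian coordinates changes the class of admissible functions, and recover the volume of a union by letting the variance tend to zero. This yields the union half of the theorem of [5]. The ideas of replacing balls by Gaussians and of dispensing with smoothness are thus already in [2], and the representation formula used there is a precursor of our Lemmas 2 and 3.

Our simplification is to give each center its own variable instead of forming a mixture. We integrate a polynomial in the $N$ Gaussians $e^{-|\mathbf x-\mathbf p_i|^2}$. The result is an elementary function of the squared distances, and each of its partial derivatives is an integral of the same kind in two more dimensions. This one identity replaces both Csikós's formula and the descent from $\mathbb E^{n+2}$ to $\mathbb E^n$. Unions and intersections then come from two explicit products. No Voronoi cells, surface integrals or classes of energies are needed, and we quote nothing beyond calculus and dominated convergence.

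## 2. Interpolating the squared distances

We say that $\mathbf q$ is an expansion of $\mathbf p$ *through* $\mathbb E^m$ if there are configurations $\mathbf p(t)$ in $\mathbb E^m$, $0\le t\le1$, such that each distance $|\mathbf p_i(t)-\mathbf p_j(t)|$ is a continuous nondecreasing function of $t$, equal to $|\mathbf p_i-\mathbf p_j|$ at $t=0$ and to $|\mathbf q_i-\mathbf q_j|$ at $t=1$. Only the distances are required to be continuous, so each $\mathbf p(t)$ may be replaced by any congruent copy.

The interpolation in the next lemma is standard; see Alexander [3] and [5, Lemma 1].

**Lemma 1.** *Let $\mathbf q$ be an expansion of $\mathbf p$ in $\mathbb E^n$. If the points $(\mathbf p_i,\mathbf q_i)\in\mathbb E^{2n}$ lie in an affine subspace of dimension at most $m$, then $\mathbf q$ is an expansion of $\mathbf p$ through $\mathbb E^m$.*

*Proof.* Put $\mathbf p_i(t)=(\sqrt{1-t}\,\mathbf p_i,\sqrt t\,\mathbf q_i)$. Then
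$$|\mathbf p_i(t)-\mathbf p_j(t)|^2=(1-t)|\mathbf p_i-\mathbf p_j|^2+t|\mathbf q_i-\mathbf q_j|^2,$$
which is nondecreasing in $t$. Each $\mathbf p(t)$ is a linear image of the points $(\mathbf p_i,\mathbf q_i)$, so it is congruent to a configuration in $\mathbb E^m$. ∎

## 3. Main results

**Theorem 1.** *Let $\mathbf p$ and $\mathbf q$ be configurations in $\mathbb E^n$, $n\ge1$. If $\mathbf q$ is an expansion of $\mathbf p$ through $\mathbb E^{n+2}$, then (1) and (2) hold for all radii $r_1,\dots,r_N\ge0$.*

A piecewise-smooth expansion in $\mathbb E^{n+2}$ satisfies the hypothesis, so this contains Theorem 1 of [5]. It also contains Remark 1 of [5], where the motion takes place in a larger space but has affine span of dimension at most $n+2$ at every moment. The proof is given in Sections 4–6. The following two consequences are both from [5].

**Corollary 1.** *Conjectures 1 and 2 are true in the plane.*

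*Proof.* For $n=2$ we have $2n=n+2$, so Lemma 1 supplies the hypothesis of Theorem 1. ∎

**Corollary 2.** *An expansion $\mathbf q$ of $\mathbf p$ in $\mathbb E^n$ satisfies (1) and (2) if $N\le n+3$, or if all the vectors $\mathbf p_i-\mathbf q_i$ belong to one $2$-dimensional linear subspace.*

*Proof.* In either case the points $(\mathbf p_i,\mathbf q_i)$ span an affine subspace of dimension at most $n+2$. Apply Lemma 1 and Theorem 1. ∎

## 4. A Gaussian integral formula

For a configuration $\mathbf p$ in $\mathbb E^m$, let $\mathbf d(\mathbf p)\in\mathbb R^{\binom N2}$ be the vector of squared distances $d_{ij}=|\mathbf p_i-\mathbf p_j|^2$, $i<j$. For a real polynomial $P(y_1,\dots,y_N)$ with no constant term, put
$$I_m(P,\mathbf p)=\int_{\mathbb E^m}P\big(e^{-|\mathbf x-\mathbf p_1|^2},\dots,e^{-|\mathbf x-\mathbf p_N|^2}\big)\,d\mathbf x,$$
and write $P_{ij}=\partial^2P/\partial y_i\partial y_j$.

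**Lemma 2.** *Given $n$ and $P$, there is a smooth function $F$ on all of $\mathbb R^{\binom N2}$ such that*
$$F(\mathbf d(\mathbf p))=I_n(P,\mathbf p)\qquad\text{for every }\mathbf p\text{ in }\mathbb E^n,\tag{3}$$
*and, for all $i<j$,*
$$\frac{\partial F}{\partial d_{ij}}(\mathbf d(\mathbf p))=-\frac1\pi\, I_{n+2}(y_iy_jP_{ij},\mathbf p)\qquad\text{for every }\mathbf p\text{ in }\mathbb E^{n+2}.\tag{4}$$

*Proof.* By linearity we may take $P=y_1^{a_1}\cdots y_N^{a_N}$, with $A=a_1+\dots+a_N\ge1$. Let $\mathbf p$ be a configuration in any $\mathbb E^m$, and let $\mathbf c=\frac1A\sum_i a_i\mathbf p_i$. Completing the square gives
$$\sum_i a_i|\mathbf x-\mathbf p_i|^2=A|\mathbf x-\mathbf c|^2+\frac1A\sum_{i<j}a_ia_jd_{ij},$$
and therefore
$$I_m(P,\mathbf p)=\Big(\frac\pi A\Big)^{m/2}\exp\Big(-\frac1A\sum_{i<j}a_ia_jd_{ij}\Big).\tag{5}$$
Define $F$ to be the right side of (5) with $m=n$, the $d_{ij}$ now being free variables. Then (3) holds. Differentiating in $d_{ij}$ multiplies $F$ by
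$$-\frac{a_ia_j}{A}=-\frac1\pi\cdot a_ia_j\cdot\frac\pi A .$$
The factor $\pi/A$ changes $m=n$ into $m=n+2$ in (5), and $a_ia_jP=y_iy_jP_{ij}$. This proves (4). ∎

## 5. Monotonicity along an expansion

**Lemma 3.** *Let $\mathbf p$ and $\mathbf q$ be as in Theorem 1. If $P$ has no constant term and $P_{ij}\ge0$ on $[0,1]^N$ for all $i<j$, then $I_n(P,\mathbf p)\ge I_n(P,\mathbf q)$.*

*Proof.* Take $F$ from Lemma 2 and write $\mathbf d(t)=\mathbf d(\mathbf p(t))$. By (3), we must show that $F(\mathbf d(0))\ge F(\mathbf d(1))$. Since $\mathbf p(t)$ lies in $\mathbb E^{n+2}$, formula (4) shows that every partial derivative of $F$ is nonpositive at every point $\mathbf d(t)$. Also, every coordinate of $\mathbf d(t)$ is nondecreasing. For a piecewise-smooth motion, the chain rule now finishes the proof.

For a general motion, fix $\varepsilon>0$. By uniform continuity there is a partition $0=t_0<\dots<t_L=1$ so fine that every partial derivative of $F$ is at most $\varepsilon$ on each segment $[\mathbf d(t_{l-1}),\mathbf d(t_l)]$. Applying the mean value theorem on each segment and adding, we get
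$$F(\mathbf d(1))-F(\mathbf d(0))\le\varepsilon\sum_{i<j}\big(d_{ij}(1)-d_{ij}(0)\big).$$
Let $\varepsilon\to0$. ∎

## 6. Proof of Theorem 1

For an integer $k\ge1$, put
$$f_i(y)=1-(1-y^k)^{M_i},\qquad M_i=\big\lceil e^{kr_i^2}\big\rceil .$$
(Such approximations to a step function are familiar from Kuhn's proof [12] of the Weierstrass theorem.) Each $f_i$ is a polynomial that increases from $0$ to $1$ on $[0,1]$. The polynomials
$$P=\prod_{i=1}^N f_i(y_i),\qquad Q=\prod_{i=1}^N\big(1-f_i(y_i)\big)-1$$
have no constant term. On $[0,1]^N$, for $i<j$, they satisfy
$$P_{ij}=f_i'f_j'\prod_{l\ne i,j}f_l\ge0,\qquad Q_{ij}=f_i'f_j'\prod_{l\ne i,j}(1-f_l)\ge0,$$
where each $f_l$ and $f_l'$ is evaluated at $y_l$. So Lemma 3 gives
$$I_n(P,\mathbf p)\ge I_n(P,\mathbf q),\qquad I_n(Q,\mathbf p)\ge I_n(Q,\mathbf q).\tag{6}$$

It remains to let $k\to\infty$. For $\mathbf x\in\mathbb E^n$, put $y_i=e^{-|\mathbf x-\mathbf p_i|^2}$ and $z_i=e^{r_i^2-|\mathbf x-\mathbf p_i|^2}$, so that $z_i^k\le M_iy_i^k\le2z_i^k$. Since $1-Mu\le(1-u)^M\le e^{-Mu}$ for $0\le u\le1$ and $M\ge1$, we have
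$$1-e^{-z_i^k}\le f_i(y_i)\le\min(1,2z_i^k)\le2z_i .$$
Now $z_i>1$ in the interior of $B(\mathbf p_i,r_i)$, and $z_i<1$ outside this ball. Hence $f_i(y_i)$ tends almost everywhere to the indicator function of $B(\mathbf p_i,r_i)$. Both $|P|$ and $|Q|$ are at most $\sum_if_i(y_i)\le2\sum_iz_i$, and the last sum is integrable and independent of $k$. By dominated convergence,
$$I_n(P,\mathbf p)\to\operatorname{Vol}_n\Big[\bigcap_{i=1}^NB(\mathbf p_i,r_i)\Big],\qquad I_n(Q,\mathbf p)\to-\operatorname{Vol}_n\Big[\bigcup_{i=1}^NB(\mathbf p_i,r_i)\Big].$$
The same limits hold with $\mathbf q$ in place of $\mathbf p$. The two inequalities in (6) therefore become (2) and (1), respectively. ∎

## 7. Comments

**Remark 1.** Lemmas 2 and 3 follow the pattern of the Gaussian comparison inequalities of Slepian [15] and Kahane [9]. There, by an identity going back to Plackett [13], differentiating with respect to a covariance produces a mixed second derivative of the integrand. In (4) a squared distance plays the part of the covariance, and the dimension rises by two. Shifts of dimension of this kind are also known for Feynman integrals; see Tarasov [16].

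**Remark 2.** The function $F$ is defined for all values of the $d_{ij}$, but (4) gives the sign of its derivatives only at squared distances that can be realized in $\mathbb E^{n+2}$. This is the one place where the dimension of the motion is used. For an arbitrary expansion, Lemma 1 provides only $\mathbb E^{2n}$, so the argument does not decide Conjectures 1 and 2 for $n\ge3$.
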